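# Ribbon cobordisms and the geometry of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ribbon concordances and ribbon homology cobordisms induce injective maps in many homology theories, which suggests that the incoming end is geometrically simpler than the outgoing end. We prove that a ribbon predecessor of a closed 3-manifold with zero simplicial volume has zero simplicial volume, and that positive scalar curvature is inherited in the same way. We then determine all aspherical predecessors of a Seifert fibered $\mathbb Z/2$-homology sphere: they arise by cancelling complementary exceptional fibers. As an application, we describe the knots which can be ribbon concordant to a Montesinos knot.

## 1. Introduction

A concordance from a knot $J$ to a knot $K$ is *ribbon* if it is built from births and saddles alone. Similarly, a cobordism $W$ between closed connected oriented 3-manifolds $Y_-$ and $Y_+$ is a *ribbon homology cobordism* if it is built from $Y_-\times I$ by attaching 1- and 2-handles and $H_*(W,Y_-;\mathbb Q)=0$. We then write $Y_-\le Y_+$ and call $Y_-$ a *predecessor* of $Y_+$. A ribbon concordance from $J$ to $K$ gives $\Sigma(J)\le\Sigma(K)$ for the branched double covers [DLVW].

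Gordon [Go] conjectured that ribbon concordance is a partial order. This was proved by Agol [Ag], and extended to irreducible 3-manifolds in [FMZ, Hu]. Gordon also asked whether the simplicial volume $\|\cdot\|$ is monotone, which Agol and Ren [AR] confirmed for fibered knots.

Much of the evidence for such monotonicity comes from homology theories. Ribbon concordances induce injections in knot Floer homology [Ze], in Khovanov homology [LZ], and in a large class of link TQFTs [Ka]. Kang [Ka] deduced restrictions on $\widehat{HF}(\Sigma(J))$ when $K$ is a Montesinos knot. Daemi, Lidman, Vela-Vick and Wong [DLVW] proved injectivity for ribbon homology cobordisms. They also compared the geometries of the two ends through their fundamental groups, and obtained numerical inequalities between Seifert homology spheres.

However, those results do not separate the geometries $\mathbb H^3$, $\widetilde{SL_2}$ and $\mathbb H^2\times\mathbb R$. They leave open whether a hyperbolic manifold can precede a Seifert manifold, and whether one aspherical Brieskorn sphere can precede another.

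In this paper, we settle both questions. Call a 3-manifold *essential* if it has an aspherical prime summand. The inessential ones are exactly those admitting positive scalar curvature. We write $e$ for the Euler number of a Seifert fibration.

**Theorem 1.** *Suppose that $Y_-\le Y_+$.*

1. *If $\|Y_+\|=0$, then $\|Y_-\|=0$.*
2. *If $Y_+$ is inessential, then so is $Y_-$.*
3. *If $Y_+$ is Seifert fibered and $Y_-$ is essential, then $Y_-$ is Seifert fibered, and $e(Y_-)=0$ if and only if $e(Y_+)=0$.*

Let $Y(r_1,\dots,r_n)$ be the Seifert manifold over $S^2$ with invariants $r_i\in\mathbb Q$, so that $e=-\sum r_i$. A *cancellation* replaces two non-integral invariants whose sum is an integer by that sum.

**Theorem 2.** *Let $Y_+=Y(r_1,\dots,r_n)$ be a $\mathbb Z/2$-homology sphere, and let $Y_-$ be essential. Then $Y_-\le Y_+$ if and only if $Y_-$ is obtained from $Y_+$ by a sequence of cancellations.*

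This gives the following corollaries.

**Corollary 3.** *A predecessor of a Seifert fibered integer homology sphere is either that manifold itself or a connected sum, possibly empty, of Poincaré spheres with either orientation.*

**Corollary 4.** *A Seifert fibered $\mathbb Z/2$-homology sphere has only finitely many predecessors.*

As a topological application, we obtain the following restrictions on ribbon concordances.

**Theorem 5.** *Suppose that $J$ is ribbon concordant to $K$.*

- *If $K$ is arborescent and $J$ is hyperbolic, then $J$ is arborescent.*
- *If $K$ is the Montesinos knot $M(r_1,\dots,r_n)$, then one of the following holds:*
  1. *$J$ is a connected sum of two-bridge knots and Montesinos knots with denominators $(2,3,3)$ or $(2,3,5)$.*
  2. *$J$ is a torus knot.*
  3. *$J$ is a Montesinos knot whose parameters, up to reordering and integer shifts preserving their sum, arise from those of $K$ by cancellations.*

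We do not prove the full inequality $\|Y_-\|\le\|Y_+\|$, and we do not determine which inessential manifolds precede a given Seifert manifold.

Our starting point is the extension theorem of Gerstenhaber and Rothaus [GR], which was applied to ribbon cobordisms in [Go, DLVW, Ag]. We apply it to representations of large dimension induced from finite covers. Virtual maps were used to produce representations with nonzero volume in [DW, DLSW], and our use of families follows Lusztig [Lu]. Theorem 2 is proved by comparing $\rho$-invariants one conjugacy class at a time.

## 2. Representations and ribbon cobordisms

Fix a ribbon homology cobordism $W$ from $Y_-$ to $Y_+$. Put $G=\pi_1Y_-$ and $\Pi=\pi_1W$. Then
$$\Pi=\langle G,x_1,\dots,x_m\mid R_1,\dots,R_m\rangle,$$
and the matrix $E$ of exponent sums of the $x_i$ in the $R_j$ is nonsingular. Turning $W$ upside down shows that $\pi_1Y_+\to\Pi$ is onto. The classes $[Y_-]$ and $[Y_+]$ agree in $H_3(\Pi)$.

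### 2.1. Extending representations

Given $\alpha:G\to U(N)$, the relators define a map $U(N)^m\to U(N)^m$ of degree $(\det E)^N\ne0$ [GR]. Hence $\alpha$ extends to some $\hat\alpha:\Pi\to U(N)$. If $\alpha$ is irreducible, then $\hat\alpha$ is irreducible as a representation of $\pi_1Y_+$. We also need a version for families.

**Lemma 6.** *Let $\alpha_b:G\to U(N)$ be a real algebraic family parametrized by $b\in T^3$. Let $S$ be the space of pairs $(b,\hat\alpha)$ with $\hat\alpha$ extending $\alpha_b$. Then the projection $p:S\to T^3$ is injective on $H^3(\,\cdot\,;\mathbb Q)$.*

*Proof.* The relators give a map $F:T^3\times U(N)^m\to U(N)^m$, and $S=F^{-1}(1)$ is a compact real algebraic set. Let $\beta$ and $\omega$ be nonzero top classes of $T^3$ and $U(N)^m$. The degree computation gives $p^*\beta\cup F^*\omega\neq0$. The class $F^*\omega$ vanishes on the complement of $S$. If $p^*\beta$ vanished on $S$, it would vanish on a neighborhood of $S$, and the product would be zero. ∎

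### 2.2. Three invariants

We use the following standard invariants of a closed oriented 3-manifold $Y$.

- For a unitary representation $\alpha$, let $\mathrm{cs}(Y,\alpha)\in\mathbb R/\mathbb Z$ be the Chern–Simons invariant of the class $c_1^2-2c_2$ [CS]. It is constant along paths of representations. On characters it is killed by $|\mathrm{Tors}\,H_1(Y)|$, and on characters of finite order it is the linking form, up to sign.
- For $\alpha:\pi_1Y\to GL_N(\mathbb C)$, let $\mathrm{vol}(Y,\alpha)\in\mathbb R$ be the value of the Borel class. It is nonzero on the holonomy of a hyperbolic manifold. The Borel class is bounded [BBI], so $\mathrm{vol}(Y,\alpha)=0$ whenever $\|Y\|=0$.
- A family $\alpha$ of unitary representations parametrized by a finite complex $B$ defines a bundle over $B\times Y$. Let $\mathrm{ch}(Y,\alpha)\in H^3(B;\mathbb Q)$ be the slant product of its class $ch_3$ with $[Y]$.

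Each invariant is additive under direct sums. Each depends only on the image of $[Y]$ in $H_3$ of any group through which the representations factor, and is linear in that image. In particular, it takes the same value on $Y_-$ and $Y_+$ for representations of $\Pi$.

Let $\tilde Y\to Y$ be a regular cover of degree $d$. Let $f:\pi_1\tilde Y\to\pi$ be a homomorphism with $f_*[\tilde Y]=kz$ for some $z\in H_3(\pi)$, and let $\sigma$ be a representation of $\pi$. On $\pi_1\tilde Y$, the induced representation $\alpha=\mathrm{Ind}\,f^*\sigma$ is the sum of $d$ conjugates of $f^*\sigma$. Thus each of our invariants $I$ satisfies
$$d\cdot I(Y,\alpha)=dk\cdot I(z,\sigma).\tag{2.1}$$

Let $Z_0=T^3$, and let $Z_1$ be the circle bundle over $T^2$ with Euler number one.

**Lemma 7.** *For every $\ell\geq 1$ there is $\sigma_\ell:\pi_1Z_1\to U(\ell)$ with $\mathrm{cs}(Z_1,\sigma_\ell)=\pm1/\ell$.*

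*Proof.* Take a projectively flat bundle of rank $\ell$ and degree one on $T^2$, and pull it back to the disk bundle $D$ bounded by $Z_1$. Its first Chern form is cohomologous to a Thom form $\Theta$ supported in the interior of $D$. After adding a scalar 1-form to the connection, the normalized curvature is $\ell^{-1}\Theta\cdot\mathrm{Id}$. This connection is flat on $Z_1$, and its Chern–Simons invariant is $\pm\ell\cdot\ell^{-2}\int_D\Theta^2=\pm1/\ell$. ∎

### 2.3. Virtual maps

**Definition 8.** Let $F_2$ be the free group of rank two. We say that $Y$ *virtually maps to* $Z_i$ if there are a finite cover $\tilde Y$ and a homomorphism
$$f:\pi_1\tilde Y\to\pi_1Z_i*F_2$$
with $f_*[\tilde Y]=k[Z_i]$ and $k\ne0$. We say that it does so *freely* if the image of $f$ contains a finite index subgroup of $F_2$.

Both conditions persist in further covers, so we always take $\tilde Y$ to be regular.

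We will use a theorem of Sun [Su]: *if $\|Y\|>0$, then for every closed oriented 3-manifold $Z$, some finite cover of $Y$ has a degree one map to $Z$.*

**Lemma 9.** *Let $Y$ be essential, with no Sol summand. If $Y$ is Seifert fibered, it virtually maps to $Z_0$ when $e=0$ and to $Z_1$ when $e\neq0$. Otherwise it virtually maps freely to $Z_0$ or to $Z_1$.*

*Proof.* An aspherical Seifert manifold is finitely covered by a circle bundle over a surface of positive genus. This bundle is pulled back from $Z_0$ or $Z_1$ by a map of nonzero degree to $T^2$. If $\|Y\|>0$, apply Sun's theorem to $Z_1\#2(S^1\times S^2)$.

Next, let $Y$ be irreducible, with $\|Y\|=0$, and not Seifert fibered. After a finite cover, its JSJ pieces are products $P_v=\Sigma_v\times S^1$ with $\Sigma_v$ of genus at least two [KL]. A cover of the dual graph removes loops and multiple edges. A threefold cover dual to a handle in one piece then gives at least four pieces.

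Let $h_v$ be the fiber of $P_v$, and choose integers $\theta_v$. On the torus between $P_v$ and $P_w$, define a cohomology class $\phi$ by $\phi(h_v)=\theta_v$ and $\phi(h_w)=\theta_w$. We take the $\theta_v$ divisible enough that all these classes are integral, and put $s_v=\phi(\partial\Sigma_v)$.

Write $\pi_1Z_1=\langle x,y\rangle$, with $z=[x,y]$ central. Define a homomorphism on $\pi_1P_v$ as follows:

- on the boundary tori, use $z^{\phi}$;
- send the generators of one handle of $\Sigma_v$ to $x^{s_v}$ and $y$;
- send the other handles to the identity.

These homomorphisms agree on the tori, so they define a map to $Z_1$. On $P_v$ it has degree $\theta_v$ on the fiber and degree $\pm s_v$ on the base, with a sign independent of $v$. Its total degree is therefore $\pm q(\theta)$, where $q(\theta)=\sum_v\theta_vs_v$.

For adjacent $v$ and $w$, the terms $\theta_vs_v$ and $\theta_ws_w$ contribute equally to the coefficient of $\theta_v\theta_w$ in $q$. That coefficient is $\pm2/\Delta(h_v,h_w)\neq0$, where $\Delta$ is the intersection number on the common torus. So we can choose $\theta$ supported on $\{v,w\}$ with $q(\theta)\neq0$.

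In two other pieces the fiber maps to the identity. In each of them, send one generator of a second handle to a generator of $F_2$ instead, using both generators of $F_2$. This gives the required homomorphism.

Finally, let $Y=Y_1\#Y_2$ with $Y_1$ aspherical and $\pi_1Y_2\ne1$. By the previous cases, a regular cover $\tilde Y_1$ of degree $d_1\ge3$ has a map of nonzero degree to some $Z_i$. Choose a regular cover of $Y_2$ of degree $d_2\geq2$. The corresponding cover of $Y$ has among its summands $\tilde Y_1$ and $(d_1-1)(d_2-1)\geq2$ copies of $S^1\times S^2$. Thus $Y$ virtually maps freely to $Z_i$. ∎

## 3. Proof of Theorem 1

### 3.1. Simplicial volume

Take a quaternion algebra over a cubic field with one real place, ramified at that place. A torsion-free arithmetic subgroup of its norm one elements gives a closed hyperbolic manifold $Z$ [MR]. The real place gives a representation $\sigma:\pi_1Z\to SU(2)$. For a suitable field automorphism $\tau$ of $\mathbb C$, the representation $\tau\circ\sigma$ is conjugate to the holonomy of $Z$.

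Suppose that $\|Y_-\|>0$. By Sun's theorem, a regular finite cover of $Y_-$ has a map $f$ of nonzero degree to $Z$. The representation $\alpha=\mathrm{Ind}\,f^*\sigma$ is unitary, so it has an extension $\hat\alpha$ to $\Pi$. Then $\tau\circ\hat\alpha$ extends $\mathrm{Ind}\,f^*(\tau\circ\sigma)$, and (2.1) gives
$$\mathrm{vol}(Y_+,\tau\circ\hat\alpha)=\mathrm{vol}(Y_-,\tau\circ\alpha)\neq0.$$
Hence $\|Y_+\|>0$. This proves part 1.

### 3.2. Denominators of Chern–Simons invariants

For the rest of this section, $Y_+$ is inessential or Seifert fibered. If it is inessential, then $\pi_1Y_+$ is virtually free. If it is essential, fix a regular finite cover $Y'\to Y_+$ which is a circle bundle over a closed orientable surface $\Sigma$ of positive genus, with Euler number $e'$.

**Proposition 10.** *There is an integer $C>0$ such that every irreducible unitary representation $\alpha$ of $G$ satisfies*
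$$C\dim\alpha\cdot\mathrm{cs}(Y_-,\alpha)=0.$$
*If $Y_+$ is inessential or $e(Y_+)=0$, we can even arrange that $C\cdot\mathrm{cs}(Y_-,\alpha)=0$.*

*Proof.* We have $\mathrm{cs}(Y_-,\alpha)=\mathrm{cs}(Y_+,\hat\alpha)$. If $Y_+$ is inessential, then $[Y_+]$ has finite order in $H_3(\pi_1Y_+)$, and we are done.

Otherwise, the restriction of $\hat\alpha$ to $\pi_1Y'$ is a sum of irreducible representations $\beta$ whose common dimension $N'$ divides $\dim\alpha$. The fiber of $Y'$ acts by a scalar in each $\beta$, so $\beta\otimes\bar\beta$ factors through $\pi_1\Sigma$. Hence
$$0=\mathrm{cs}(Y',\beta\otimes\bar\beta)=2N'\,\mathrm{cs}(Y',\beta)-2\,\mathrm{cs}(Y',\det\beta).$$
The last term is killed by $|\mathrm{Tors}\,H_1(Y')|$, which proves the first assertion.

If $e'=0$, then $Y'=\Sigma\times S^1$. Tensoring with a path of characters deforms $\beta$ to a representation of $\pi_1\Sigma$, so $\mathrm{cs}(Y',\beta)=0$. ∎

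### 3.3. Excluding virtual maps

**Proposition 11.**

1. *$Y_-$ has no Sol summand.*
2. *If $Y_-$ virtually maps to $Z_1$, then no positive integer kills $\mathrm{cs}(Y_-,\alpha)$ for all irreducible $\alpha$. Moreover, $Y_+$ is essential with $e\ne0$, and $Y_-$ does not virtually map freely to $Z_1$.*
3. *If $Y_-$ virtually maps to $Z_0$, then $Y_+$ is essential with $e=0$, and $Y_-$ does not virtually map freely to $Z_0$.*

*Proof.* (1) A Sol summand $Y_1$ has regular covers $T_j$ of degree $d\le2j$ which are torus bundles with monodromy $A^j$, for a fixed Anosov matrix $A$. Let $\chi$ be a finite order character of $\pi_1T_j$. The irreducible constituents of $\mathrm{Ind}\,\chi$ have dimensions dividing $d$, and they remain irreducible when pulled back to $G$.

Proposition 10 and (2.1) now give $Cd^2\,\mathrm{cs}(T_j,\chi)=0$. So $2Cd^2$ kills the linking form of $T_j$, and hence the group $\mathrm{coker}(A^j-I)$. This group has two generators and its order grows exponentially in $j$, a contradiction.

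(2) Let $f$, $k$ and the covering degree $d$ be as in Definition 8, and let $\ell$ be a large prime. Let $\sigma$ equal $\sigma_\ell\oplus1$ on $\pi_1Z_1$ and send $F_2$ to a dense subgroup of $SU(\ell+1)$. For $\alpha=\mathrm{Ind}\,f^*\sigma$, we have
$$d\cdot\mathrm{cs}(Y_-,\alpha)=\pm dk/\ell.$$
Thus no integer prime to $\ell$ kills the invariants of all constituents of $\alpha$. This proves the first claim. Proposition 10 then shows that $Y_+$ is essential with $e\neq0$.

If $Y_-$ maps freely, then $f^*\sigma$ is irreducible. Each irreducible constituent of $\alpha$ then has dimension $j(\ell+1)$ with $j\le d$. By Proposition 10, all their invariants are killed by $C\,d!\,(\ell+1)$. This integer is prime to $\ell$, a contradiction.

(3) Parametrize the characters $\chi_b$ of $\pi_1Z_0$ by $b\in T^3$. Let $\sigma_b$ equal $\chi_b\oplus\chi_b\oplus\chi_b^{-2}$ on $\pi_1Z_0$ and send $F_2$ to a fixed dense subgroup of $SU(3)$. The class $\mathrm{ch}(Z_0,\chi^j)$ is $j^3$ times a generator of $H^3(T^3)$, so $\mathrm{ch}(Z_0,\sigma)\ne0$.

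Put $\alpha_b=\mathrm{Ind}\,f^*\sigma_b$ and $N=3d$. By (2.1) and Lemma 6, the family $\hat\alpha$ of all extensions satisfies
$$\mathrm{ch}(Y_+,\hat\alpha)\ne0\quad\text{in }H^3(S;\mathbb Q).\tag{3.1}$$
In particular $[Y_+]\neq0$ in $H_3(\Pi;\mathbb Q)$, so $Y_+$ is essential.

Let $h$ be the fiber of $Y'$. The group $\pi_1Y'/\langle h^M\rangle$ has no rational $H_3$ for any $M\geq 1$. So (3.1) is contradicted if we find one $M$ such that $\hat\alpha(h)^M=1$ throughout $S$.

Suppose that $e'\neq0$. Then $h^{e'}$ is a product of commutators in $\pi_1Y'$. Taking determinants on irreducible constituents shows that $M=|e'|\,N!$ works. Therefore $e'=0$.

Now suppose that $Y_-$ maps freely. Let $\Pi^0$ be the centralizer of $h$ in $\Pi$, which has index at most two. Let $Y^0_\pm$ be the corresponding covers of $Y_\pm$, where $Y^0_-$ may be disconnected. They define the same nonzero class $y\in H_3(\Pi^0;\mathbb Q)$.

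Since $Y'=\Sigma\times S^1$, the class $y$ is a Pontryagin product $h\cdot z$. For $\phi\in H^1(\Pi^0;\mathbb Q)$, the Leibniz rule and $h\cdot h=0$ give
$$h\cdot(\phi\cap y)=\pm\phi(h)\,y.$$
If $\phi$ vanishes on $Y^0_-$, then $\phi\cap y=0$, and so $\phi(h)=0$. Hence some power $h^s$ with $s>0$ is homologous in $\Pi^0$ to a 1-cycle in $Y_-^0$.

Let $\beta$ be an irreducible constituent of $\hat\alpha|_{\Pi^0}$. The representation $f^*\sigma_b$ has determinant one and is irreducible on every subgroup of finite index. So, on each component of $Y_-^0$, the character $\det\beta$ is trivial on a normal subgroup of index dividing $d$. It follows that $\det\beta(h)^{sd}=1$. As $\beta(h)$ is a scalar, $M=sd\,N!$ works, which is again a contradiction. ∎

### 3.4. Conclusion

Suppose that $Y_-$ is essential. By Proposition 11(1), Lemma 9 applies to it. Parts (2) and (3) of Proposition 11 show that $Y_+$ is essential and that $Y_-$ does not map freely. Thus $Y_-$ is Seifert fibered, and the same two statements show that $e(Y_-)=0$ exactly when $e(Y_+)=0$. This proves parts 2 and 3 of Theorem 1. ∎

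## 4. Seifert manifolds and the $\rho$-invariant

### 4.1. Cancellations are ribbon

The following construction is well known; compare [Le]. Let $V$ be a fibered solid torus with invariant $r=b/a$. The boundary of $V\times I$ is $Y(r,-r)$. Join $Y\times I$ to $V\times I$ by a copy of $S^1\times D^2\times I$, attached along neighborhoods of regular fibers. The outgoing end is $Y$ with the invariants $r$ and $-r$ added.

After cancelling the 0-handle of $V\times I$, there remain one 1-handle and one 2-handle, which runs over it algebraically $a$ times. So this is a ribbon homology cobordism. This proves the "if" part of Theorem 2.

### 4.2. A formula for the $\rho$-invariant

Let $Y$ be an aspherical Seifert manifold over $S^2$. Let $h$ be the regular fiber. Let $c_i$ be the exceptional fibers, with invariants $b_i/a_i$ and $c_i^{a_i}=h$, and let $b_i^*$ be the inverse of $b_i$ modulo $a_i$.

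The *letters* of $Y$ are the formal symbols $h^n$ with $n\ne0$ and $c_i^k$ with $a_i\nmid k$. For an integer $M\geq 1$, give them the weights
$$w_M(h^n)=\frac{\epsilon\, e}{M^2}\csc^2\frac{\pi n}{M},\qquad w_M(c_i^k)=\frac{\epsilon'}{a_iM}\cot\frac{\pi k}{a_iM}\,\cot\frac{\pi kb_i^*}{a_i}$$
when $-M/2<n\le M/2$ and $-a_iM/2<k\le a_iM/2$, and weight zero otherwise. The signs $\epsilon,\epsilon'$ are universal and will play no role. As $M\to\infty$, the weights converge to
$$w(h^n)=\frac{\epsilon\, e}{\pi^2n^2},\qquad w(c_i^k)=\frac{\epsilon'}{\pi k}\cot\frac{\pi kb_i^*}{a_i}.$$
They are $O(1/|n|)$ and $O(1/|k|)$ respectively, uniformly in $M$.

We write $\rho(Y,V)$ for the Atiyah–Patodi–Singer invariant [APS], and $\chi_V$ for the character of $V$.

**Lemma 12.** *Let $\pi_1Y\to\mathcal G$ be a homomorphism to a finite group, in which $h$ has order $M$. There is a constant $\kappa$ such that*
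$$\rho(Y,V)=\kappa\dim V+\sum_{x}w_M(x)\,\chi_V(x)$$
*for every unitary representation $V$ of $\mathcal G$ on which $h$ acts by a scalar other than $1$. The sum is over the letters of $Y$.*

*Proof.* Choose a finite quotient $Q_0$ of the base orbifold group with torsion-free kernel. Let $Q$ be the image of $\pi_1Y$ in $\mathcal G\times Q_0$. The $Q$-cover of $Y$ is a circle bundle over a closed surface, with Euler number $e|Q|/M^2$. The action of $Q$ extends to the associated disk bundle $D$. By [APS, §2],
$$\rho(Y,V)=\pm\frac1{|Q|}\sum_{g\ne1}\big(L(g)-\mathrm{Sign}(g,D)\big)\big(\chi_V(g)-\dim V\big),$$
where $L(g)$ is the fixed point term in the $G$-signature theorem.

The group $Q$ acts trivially on $H_2(D)$, and $V$ has no $Q$-invariant vectors. So everything except the terms $L(g)\chi_V(g)$ contributes a fixed multiple of $\dim V$.

The element $h^n$ fixes the zero section and rotates the normal direction by $2\pi n/M$. It contributes $e|Q|M^{-2}\csc^2(\pi n/M)$.

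All other fixed points are isolated and lie over cone points. There are $|Q|/(a_iM)$ points over the $i$-th cone point, with stabilizers conjugate to $\langle c_i\rangle$. The element $c_i$ rotates the fiber by $2\pi/(a_iM)$ and the base by $\pm2\pi b_i^*/a_i$, with a universal sign. An isolated fixed point with rotation angles $\theta_1,\theta_2$ contributes $-\cot(\theta_1/2)\cot(\theta_2/2)$. Summing these terms gives the formula. ∎

### 4.3. Comparing conjugacy classes

Now let $Y_+$ be a Seifert fibered $\mathbb Z/2$-homology sphere and let $Y_-\le Y_+$ be essential. By Theorem 1, both are aspherical Seifert manifolds. We have $H_2(W,Y_-;\mathbb Z)=0$, so $H_1(Y_-)$ embeds in $H_1(W)$, which is a quotient of $H_1(Y_+)$. Thus $Y_-$ is also a $\mathbb Z/2$-homology sphere. In particular, both manifolds have base $S^2$, nonzero Euler numbers $e_\pm$, and at most one fiber of even multiplicity. Denote their regular fibers by $h_\pm$.

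Choose an extension $\hat\alpha$ of each irreducible unitary representation $\alpha$ of $G$. Let $\Gamma$ be the image of $\Pi$ under the product of all these extensions. Finitely generated linear groups are residually finite, so $\Gamma$ is residually finite. Write $g\sim g'$ if $g$ and $g'$ are conjugate in every finite quotient of $\Gamma$.

**Lemma 13.** *The elements $h_\pm$ are central and of infinite order in $\Gamma$. Distinct exceptional fibers of $Y_-$ are inequivalent under $\sim$.*

*Proof.* Both $h_+$ and $h_-$ act by scalars in each $\hat\alpha$, so they are central. Since $G$ is residually finite, it embeds in $\Gamma$, and $h_-$ has infinite order.

Suppose that $h_+^M=1$ in $\Gamma$. The class $[Y_+]$ has finite order in $H_3(\pi_1Y_+/\langle h_+^M\rangle)$. So a single integer kills $\mathrm{cs}(Y_-,\alpha)$ for all irreducible $\alpha$. This contradicts Lemma 9 and Proposition 11(2).

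Distinct exceptional fibers of $Y_-$ are not conjugate in the base orbifold group, hence not in $G$. Seifert groups are conjugacy separable [Ma], so the two fibers have different traces in some $\alpha$. The entries of $\hat\alpha(\Pi)$ lie in a finitely generated ring. Reducing modulo a maximal ideal that does not contain the difference of the traces gives a finite quotient of $\Gamma$ in which they are not conjugate. ∎

For $g\in\Gamma$, put
$$\nu(g)=\sum_{\substack{x\text{ letter of }Y_+\\ x\sim g}}w(x)\;-\sum_{\substack{x\text{ letter of }Y_-\\ x\sim g}}w(x).$$
If $c_i^k\sim c_i^{k'}$, then taking $a_i$-th powers gives $k=k'$. So each sum contains at most one power of each fiber.

**Proposition 14.** *If $g$ is the image of a letter of $Y_+$ or $Y_-$, then $\nu(g)=0$.*

*Proof.* Let $\mathcal G$ be a finite quotient of $\Gamma$, and let $M_\pm$ be the orders of $h_\pm$ in it. Define $\nu_{\mathcal G}$ in the same way as $\nu$, using conjugacy in $\mathcal G$ and the weights $w_{M_\pm}$.

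Let $V$ be an irreducible representation of $\mathcal G$ on which both $h_+$ and $h_-$ act nontrivially. They act by scalars, so $H_*(Y_\pm;V)=0$. Since $\pi_1Y_+\to\Pi$ is onto, $H_1(W;V)=0$. The homology $H_*(W;V)=H_*(W,Y_-;V)$ lies in degrees one and two and has Euler characteristic zero, so it vanishes. The twisted and untwisted signatures of $W$ are therefore both zero, and
$$\rho(Y_+,V)=\rho(Y_-,V).$$

By Lemma 12, there is a constant $\kappa$ such that the element
$$\xi=\kappa\cdot 1+\sum_{x\text{ of }Y_+}w_{M_+}(x)\,x-\sum_{x\text{ of }Y_-}w_{M_-}(x)\,x\ \in\ \mathbb C[\mathcal G]$$
is killed by $\chi_V$ for all such $V$. For any integers $s$ and $t$, the element $(1-h_+^{-s})(1-h_-^{-t})\xi$ is then killed by every irreducible character. So its coefficients sum to zero over each conjugacy class. This gives
$$\nu_{\mathcal G}(g)-\nu_{\mathcal G}(h_+^sg)-\nu_{\mathcal G}(h_-^tg)+\nu_{\mathcal G}(h_+^sh_-^tg)=0,\tag{4.1}$$
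provided none of the four arguments is the identity of $\mathcal G$.

Let $\mathcal G$ run through a cofinal sequence of finite quotients, so that $M_\pm\to\infty$. A conjugacy class of $\mathcal G$ contains at most $a_i$ letters $c_i^k$ of nonzero weight, and at most one such power of each regular fiber. Together with the uniform decay of the weights, this shows that $\nu_{\mathcal G}\to\nu$ pointwise on $\Gamma$. Thus (4.1) holds for $\nu$ whenever its four arguments are nontrivial in $\Gamma$.

For each $\delta>0$, only finitely many $\sim$-classes have $|\nu|>\delta$. The element $g$ has infinite order and a central power. Hence the classes of $h_+^sg$ are pairwise distinct as $s$ varies, and likewise for $h_-^tg$ and $h_+^sh_-^tg$ as $t$ varies. Choosing first $s$ and then $t$ large makes the last three terms of (4.1) arbitrarily small. Therefore $\nu(g)=0$. ∎

### 4.4. Proof of Theorem 2

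We first compare the Euler numbers. The only letter of $Y_-$ equivalent to $h_-$ is $h_-$ itself, and its weight is nonzero. By Proposition 14, it is equivalent to a letter of $Y_+$. So $h_-$ and $h_+$ have a common power in $\Gamma$.

Every letter $x$ therefore has a *length* $\lambda(x)\in\mathbb Q\setminus\{0\}$, defined by $x^j=h_+^{j\lambda(x)}$ for sufficiently divisible $j$. Equivalent letters have equal length. Reversing the fibers of $Y_-$ if necessary, which does not change its Seifert invariants, we may assume that $u=\lambda(h_-)>0$.

Sum Proposition 14 over the classes of length $t$, and multiply by $\pi^2t^2$. The result has the form
$$\epsilon\big(e_+\mathbf 1_{\mathbb Z}(t)-u^2e_-\mathbf 1_{u\mathbb Z}(t)\big)+tB(t)=0\qquad(t\in\mathbb Q\setminus\{0\}).$$
Here $B$ collects the cotangents coming from exceptional fibers, and is periodic with a rational period. The first term is periodic too. Translating $t$ by multiples of a common period shows that both terms vanish. Since $e_\pm\neq0$, we get
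$$u=1,\qquad e_+=e_-.$$
In particular, an exceptional fiber of multiplicity $a$ in either manifold has length $1/a$.

Give each exceptional fiber $c_i$ the sign $\eta_i=+1$ if it belongs to $Y_+$, and $\eta_i=-1$ if it belongs to $Y_-$. Call two fibers *partners* if
$$c_i\sim c_j\quad\text{and}\quad\eta_ir_i+\eta_jr_j\in\mathbb Z.$$
The letters of two partners contribute opposite amounts to $\nu$ on every class.

We claim that the fibers of multiplicity at least three can be divided into pairs of partners. Suppose that some pairs have been removed. Let $a\geq3$ be the largest remaining multiplicity, attained by a fiber $c$. A power $c_i^k$ of a remaining fiber has length $1/a$ only if $a_i=a$ and $k=1$. No power of $h_\pm$ has this length. So $\nu(c)=0$ becomes
$$\sum_{c_i\sim c}\eta_i\cot\frac{\pi b_i^*}{a}=0,$$
where the sum is over the remaining fibers.

The numbers $\cot(\pi b/a)$ with $0<b<a/2$ and $\gcd(a,b)=1$ are linearly independent over $\mathbb Q$ [Ok]. Hence $c$ has a partner among the remaining fibers. The claim follows by induction.

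By Lemma 13, no two fibers of $Y_-$ are partners. So each fiber of $Y_-$ of multiplicity at least three is matched with its own fiber of $Y_+$, having the same invariant modulo $\mathbb Z$. The other fibers of $Y_+$ of multiplicity at least three form pairs which can be cancelled.

Let $Y''$ be the result of these cancellations. Then $Y''$ and $Y_-$ have the same Euler number and the same fibers of multiplicity at least three. Each has at most one fiber of multiplicity two, and the Euler number modulo $\mathbb Z$ determines whether it is present. So they have the same Seifert invariants, and $Y_-\cong Y''$ as oriented manifolds. ∎

### 4.5. Proofs of Corollaries 3 and 4

As in §4.3, the order of $H_1(Y_-)$ divides that of $H_1(Y_+)$.

*Proof of Corollary 3.* The multiplicities of a Seifert integer homology sphere are pairwise coprime, so no cancellation is possible. An inessential integer homology sphere is a connected sum of Poincaré spheres. ∎

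*Proof of Corollary 4.* Theorem 2 leaves finitely many essential predecessors. An inessential one is a connected sum of spherical manifolds whose first homology has bounded odd order. There are finitely many such spherical manifolds, and the number of summands with $H_1\ne0$ is bounded.

If there are $k$ Poincaré summands, then §2.1 gives
$$3k\le\dim\mathrm{Hom}(G,U(2))\le\dim\mathrm{Hom}(\Pi,U(2))\le\dim\mathrm{Hom}(\pi_1Y_+,U(2)).$$
So $k$ is bounded as well. ∎

## 5. Branched double covers

We recall the following consequences of the orbifold theorem [BP] and the classifications in [BS, Du].

- An arborescent knot has $\|\Sigma(K)\|=0$. Conversely, a hyperbolic knot with $\|\Sigma(J)\|=0$ is arborescent.
- If $\Sigma(J)$ is Seifert fibered, then $J$ is a torus knot or a Montesinos knot. With suitable conventions, $\Sigma(M(r_1,\dots,r_n))=Y(r_1,\dots,r_n)$.
- If $\Sigma(J)$ is inessential, then each prime summand of $J$ has a spherical double cover. Such a summand is a two-bridge knot or a Montesinos knot with denominators $(2,3,3)$ or $(2,3,5)$.

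*Proof of Theorem 5.* We have $\Sigma(J)\le\Sigma(K)$, and both are $\mathbb Z/2$-homology spheres. If $K$ is arborescent, then $\|\Sigma(J)\|=0$ by Theorem 1, which gives the first statement.

Now let $K=M(r_1,\dots,r_n)$. If $\Sigma(J)$ is inessential, we are in the first case. Otherwise, Theorem 2 shows that $\Sigma(J)$ is obtained from $Y(r_1,\dots,r_n)$ by cancellations, so $J$ is a torus knot or a Montesinos knot. An aspherical Seifert $\mathbb Z/2$-homology sphere determines its invariants up to reordering and integer shifts preserving their sum. In the Montesinos case, this gives the stated parameters. ∎
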